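\documentclass[12pt]{amsart}
\usepackage[top=35truemm,bottom=35truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ctop}{\chi_{\mathrm{top}}}

\title[Optimal Durfee-type inequalities]{Optimal Durfee-type inequalities for complete intersection surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32S25, 32S55, 14J17}
\thanks{{\bf Keywords:} Milnor number, geometric genus, signature, complete intersection}

\begin{document}

\begin{abstract}
For every $n\ge 4$, we determine the largest constant $c_n$ such that $c_np_g\le \mu+1$ holds for all isolated complete intersection surface singularities of embedding dimension $n$. We also give a sharp non-linear lower bound for the Milnor number $\mu$ in terms of the geometric genus $p_g$, which holds without restriction for $n\ge 9$ and outside a bounded range of $p_g$ for $4\le n\le 8$. In both cases we classify the extremal singularities. The method also yields a sharp upper bound for the signature of the Milnor fiber.
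\end{abstract}

\maketitle

\section*{Introduction}

Let $(X,o)$ be an isolated complete intersection singularity of dimension two and embedding dimension $n\ge 3$, and put $r:=n-2$.
The second homology of its Milnor fiber has rank $\mu$, the {\em Milnor number}. It carries an intersection form with indices of inertia $(\mu_+,\mu_0,\mu_-)$ and {\em signature} $\sigma=\mu_+-\mu_-$.
We write $\pi\colon\widetilde X\to X$ for the minimal resolution, $E$ for its reduced exceptional curve, $s$ for the number of irreducible components of $E$, and $p_g=\dim R^1\pi_*\cO_{\widetilde X}$ for the {\em geometric genus}.

Durfee \cite{Dur} conjectured that $\sigma\le 0$ (the weak conjecture) and that $6p_g\le\mu$ (the strong conjecture).
For $n=3$, the weak conjecture was proved by Koll\'ar and N\'emethi \cite{KoNe}. The strong one has recently been settled in this case too: Liu, Yau and Zhang obtained $6p_g\le\mu+1-m$, where $m$ is the multiplicity. See \cite[\S1]{LYZ} for this result and for the related work of J.~Liu and of Tang.

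For $n\ge 4$, Kerner and N\'emethi \cite{KeNe} showed that the strong conjecture fails for cones.
We call $(X,o)$ {\em ordinary of degree $d$} if it can be defined by $r$ equations of order $d$ whose initial forms cut out, as a scheme, a non-singular curve in $\PP^{n-1}$.
Such a singularity has $\mu+1=M_n(d)$ and $p_g=P_n(d)$, where
\begin{align*}
M_n(d)&:=d^r\left(\binom{r+1}{2}(d-1)^2-r(d-1)+1\right),\\
P_n(d)&:=\frac{r}{24}\,d^r(d-1)\bigl((3r+1)(d-1)-4\bigr).
\end{align*}
As $d\to\infty$, the ratio $M_n(d)/P_n(d)$ tends to $12(n-1)/(3n-5)$. For $n\ge4$ it approaches this limit from below, so the limit cannot replace $6$ either. Kerner and N\'emethi therefore proposed the bound $4p_g<\mu$, which is independent of $n$.
Enokizono \cite{Eno} obtained the limiting constant at the price of an extra term:
\begin{equation}\label{enoeq}
\frac{12(n-1)}{3n-5}p_g\le\mu+1-\ctop(E),\quad\text{that is,}\quad \sigma\le-\frac{8}{3n-5}p_g-s.
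\end{equation}
The Euler number $\ctop(E)$ is unbounded below.
Our main theorem gives the best possible bounds that do not involve it.

\begin{thm}\label{mainthm}
Let $(X,o)$ be an isolated complete intersection surface singularity of embedding dimension $n\ge4$.

\smallskip\noindent
$(1)$ Define $c_n$ and $d_n$ by the table
$$
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ccccc}
n&4&5&6&7&\ge 8\\ \hline
c_n&\frac{536}{105}&\frac{184}{39}&\frac92&\frac{153}{35}&4+\frac{8}{(n-2)(n-3)}\\
d_n&8&4&3&3&2
\end{array}
$$
Then
$$
c_np_g\le\mu+1-\frac{s-1}{3}.
$$
Moreover, $c_np_g=\mu+1$ if and only if $(X,o)$ is ordinary of degree $d_n$.

\smallskip\noindent
$(2)$ Let $d\ge2$ be a real number satisfying
\begin{equation}\label{range}
r(r-1)(d-1)^2-2(3r+1)(d-1)+4\ge0.
\end{equation}
If $p_g\ge P_n(d)$, then
$$
M_n(d)\le\mu+1-\frac{s-1}{3},
$$
and $M_n(d)=\mu+1$ if and only if $d$ is an integer and $(X,o)$ is ordinary of degree $d$.
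\end{thm}

Condition \eqref{range} holds for every $d\ge2$ when $n\ge9$. For $n=4,5,6,7,8$, it holds when $d\ge 8,5,3,3,3$, respectively.
In this range, (2) is a bound of Castelnuovo type: an ordinary singularity has the least Milnor number among all complete intersections with the same embedding dimension and at least the same geometric genus.
If $d$ is determined by $p_g=P_n(d)$, then (2) gives
$$
\frac{12(n-1)}{3n-5}p_g\le\mu+1+d^{\,n-2}\left(\frac{(n-2)(n-3)}{3n-5}(d-1)-1\right).
$$
Thus $-\ctop(E)$ in \eqref{enoeq} is replaced by an explicit function of $p_g$, of order $p_g^{(n-1)/n}$, and equality is attained for each integer $d$ in the range.

For the signature we prove the following.

\begin{thm}\label{signthm}
Let $(X,o)$ be an isolated complete intersection surface singularity of embedding dimension $n\ge3$ and multiplicity $m$. Let $\mu'$ be the Milnor number of its general hyperplane section. Then
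$$
\sigma\le-\frac{8}{3n-5}p_g-s-\frac{2(\mu'-1)+(n-1)m-2(n-2)\ctop(E)}{3n-5},
$$
or equivalently,
\begin{equation}\label{signeq}
\frac{12(n-1)}{3n-5}p_g\le\mu+1-\frac{(n-1)(\ctop(E)+m)+2(\mu'-1)}{3n-5}.
\end{equation}
Equality holds for the ordinary singularities of every degree.
\end{thm}

We always have $\mu'-1\ge(n-3)m$ (Lemma~\ref{mulem}). Hence for $n\ge4$, Theorem~\ref{signthm} is strictly stronger than \eqref{enoeq} whenever $\ctop(E)\le m$. This covers every case in which the right hand side of the first inequality in \eqref{enoeq} exceeds $\mu$.
When $\ctop(E)$ is large and positive, \eqref{enoeq} can be the better bound. We neither use nor reprove it.

The proofs are local. We express the invariants through the cycle $Z$ of the Jacobian ideal and the cycle $H$ of the maximal ideal on a resolution.
The main difficulty comes from the singular branches of the general hyperplane section, which contribute terms of the wrong sign. We show that these terms are absorbed by a small multiple of $-(Z-xH)^2$ for suitable $x$ (Theorem~\ref{keythm}).

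Three of the ingredients are versions of known ideas. The non-negativity of the number $U$ in \S1 is a local Bogomolov inequality (cf.\ \cite{Wah}). The cycle $Z+K_Y$ in \S2 is the Mather discrepancy divisor of \cite{FEI}. Lemma~\ref{curvelem} is proved by the method of interpolation determinants (cf.\ \cite{BoPi}).

In \S1, we introduce the Jacobian cycles, compute Milnor numbers with them, and bound the multiplicity in terms of $\mu'$.
In \S2, we compare $Z$ with the canonical cycle of the minimal resolution.
Theorems~\ref{mainthm} and \ref{signthm} are deduced in \S3.

\section{Jacobian cycles of a complete intersection surface singularity}

Let $X=\{h_1=\cdots=h_r=0\}\subset(\CC^n,o)$, where each $h_i$ has order at least $2$. Let $\mathfrak m$ be the maximal ideal of $\cO_{X,o}$ and $K$ the canonical cycle on $\widetilde X$.
We shall use the following formulas of Laufer \cite{La} and Durfee \cite{Dur}:
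\begin{gather}
\mu+1=12p_g+K^2+\ctop(E),\label{laufer}\\
2p_g=\mu_++\mu_0,\qquad \ctop(E)=s+1-\mu_0.\label{durfee}
\end{gather}

For $1\le i\le r$, let $J_i\subset\cO_{X,o}$ be the ideal of maximal minors of the Jacobian matrix of $(h_1,\ldots,h_i)$. It is $\mathfrak m$-primary.
Choose a composition of point blow-ups $\rho\colon Y\to\widetilde X$ such that
$$
\mathfrak m\cO_Y=\cO_Y(-H),\qquad J_i\cO_Y=\cO_Y(-Z_i)
$$
are invertible.
Let $E_Y$ be the reduced exceptional curve of $Y\to X$. A {\em cycle} means a real divisor supported on $E_Y$ or on $E$.
The form $\langle A,A'\rangle:=-A\cdot A'$ on cycles is positive definite, and we write $\|A\|^2=\langle A,A\rangle$.
With $Z_0:=0$, put
$$
Z:=Z_r,\qquad D_i:=Z_i-Z_{i-1},\qquad U:=\sum_{i=1}^r\left\|D_i-\frac1rZ\right\|^2=\sum_{i=1}^r\|D_i\|^2-\frac1r\|Z\|^2.
$$

Let $\cM_i\subset\cO_Y^{\oplus i}$ be the subsheaf generated by the columns of the Jacobian matrix of $(h_1,\ldots,h_i)$.
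By Cramer's rule, any $i$ columns whose minor generates $J_i\cO_Y$ at a point form a local basis of $\cM_i$ there.
Hence $\cM_i$ is locally free with determinant $\cO_Y(-Z_i)$.
Forgetting the last coordinate gives an exact sequence
\begin{equation}\label{Mex}
0\to\cO_Y(-D_i)\to\cM_i\to\cM_{i-1}\to0.
\end{equation}
Since $\cM_i\subset\cO_Y(-H)^{\oplus i}$, we have $D_i\ge H$.
Put $\cM:=\cM_r$ and $\cT:=\mathrm{Ker}(\cO_Y^{\oplus n}\to\cM)$. Then $\cT$ is a subbundle of rank two which extends the tangent bundle of $X\setminus\{o\}$.

We choose linear coordinates $z_1,\ldots,z_n$ with the following properties.

\smallskip\noindent
(a) The map $dz_1\colon\cT\to\cO_Y$ is surjective along $E_Y$.

\smallskip\noindent
(b) We have $\mathrm{div}(z_1)=H+C_1+\cdots+C_b$, where the $C_j$ are disjoint smooth curve germs and $C_j$ meets $E_Y$ transversally at a smooth point $y_j$.

\smallskip\noindent
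(c) At each $y_j$, the function $z_2$ generates $\cO_Y(-H)$, and $(dz_1,dz_2)\colon\cT\to\cO_Y^{\oplus2}$ is an isomorphism.

\smallskip\noindent
A general $z_1$ satisfies (a), because vanishing on a fiber of $\cT$ imposes two conditions and $E_Y$ is a curve. It satisfies (b) by Bertini's theorem. A general $z_2$ then satisfies (c).

The curve $C:=X\cap\{z_1=0\}$ is reduced, with $b$ branches and Milnor number $\mu'$. For every cycle $A$ on $Y$,
\begin{equation}\label{HA}
\langle H,A\rangle=\sum_{j=1}^bA\cdot C_j .
\end{equation}
In particular, $m=\|H\|^2=\sum_jH\cdot C_j$. We put
$$
m':=\mu'+m-1,\qquad S:=\{j\mid H\cdot C_j=1\},\qquad x_j:=Z\cdot C_j.
$$
Thus $S$ indexes the smooth branches of $C$.

\begin{lem}\label{mulem}
We have
$$
m'=\langle Z,H\rangle\ge rm,\qquad \mu+1=\frac{r+1}{2r}\|Z\|^2+\frac12U-m'+m.
$$
\end{lem}

\begin{proof}
Put $A:=(\partial h_i/\partial z_k)_{k\ge2}$ and $\Delta:=\det(\partial h_i/\partial z_k)_{k\ge3}$. Let $I_A$ be the ideal of maximal minors of $A$.
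The L\^e--Greuel formula \cite{Gre,Le}, applied to $z_1$ on $X$ and to $z_2$ on $C$, states that
$$
\mu+\mu'=\dim\cO_{X,o}/I_A,\qquad m'=\dim\cO_{C,o}/(\Delta).
$$
By (c), the last $r$ columns of the Jacobian matrix generate $\cM$ at $y_j$, so $\Delta$ generates $\cO_Y(-Z)$ there.
Hence $m'=\sum_jZ\cdot C_j=\langle Z,H\rangle$. This is at least $rm$, since $Z\ge rH$.

Consider the dual
$$
\mathcal F\colon\quad 0\to\cO_X\to\cO_X^{\oplus r+1}\xrightarrow{A}\cO_X^{\oplus r}\to0
$$
of the Hilbert--Burch resolution of $\cO_X/I_A$, with the last term placed in degree zero.
Its only cohomology is $\mathrm{Ext}^2(\cO_X/I_A,\cO_X)$, which has length $\mu+\mu'$ because $X$ is Gorenstein.
The alternating sum of the ranks in $\mathcal F$ is zero, so $\chi(\mathcal F\otimes R^1(\pi\rho)_*\cO_Y)=0$.
By the projection formula, the pull-back of $\mathcal F$ to $Y$ therefore also has Euler characteristic $\mu+\mu'$.

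By (a), the image of $A$ on $Y$ is $\cM$. Its kernel is locally generated by the vector of signed maximal minors divided by an equation of $Z$.
Thus the cohomology sheaves of the pull-back are $\cO_Y^{\oplus r}/\cM$ and $\cO_Z(Z)$.
From \eqref{Mex} and the Riemann--Roch theorem, we get
$$
\mu+\mu'=\sum_{i=1}^r\chi(\cO_{D_i})-\chi(\cO_Z(Z))=\frac12\sum_{i=1}^r\|D_i\|^2+\frac12\|Z\|^2,
$$
where the terms involving the canonical class cancel because $\sum_iD_i=Z$.
This is the second assertion.
\end{proof}

The next formulas are well known (cf.\ \cite{KeNe}).

\begin{lem}\label{exalem}
Let $(X,o)$ be ordinary of degree $d$, and put $x:=r(d-1)$. Then
$$
m=d^r,\quad m'=xm,\quad \ctop(E)=-(x-2)m,\quad \mu+1=M_n(d),\quad p_g=P_n(d).
$$
\end{lem}

\begin{proof}
The blow-up of $o$ is the minimal resolution, and we can take $Y=\widetilde X$.
Then $H=E$, $D_i=(d-1)E$ and $\|E\|^2=d^r$. By adjunction, $\omega_E=\cO_E(x-2)$ and $K=-(x-1)E$.
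Lemma~\ref{mulem} and \eqref{laufer} give
\begin{equation}\label{conex}
\mu+1=d^r\left(\frac{r+1}{2r}x^2-x+1\right),\qquad 12p_g=d^r\left(\frac{3r+1}{2r}x^2-2x\right).
\end{equation}
The right hand sides are $M_n(d)$ and $12P_n(d)$.
\end{proof}

The following lemma says that the ordinary singularities have the largest multiplicity for a given ratio $m'/m$.

\begin{lem}\label{curvelem}
We have $m'\ge rm(m^{1/r}-1)$.
\end{lem}

\begin{proof}
Put $t:=z_2$, $w:=(z_3,\ldots,z_n)$ and $R:=\CC\{t,w\}$, and let $I\subset R$ be the ideal of $C$.
The ring $R/I$ is free of rank $m$ over $\CC\{t\}$, and $I^i/I^{i+1}$ is free over $R/I$ on the monomials of degree $i$ in $h_1,\ldots,h_r$.
Hence $R/I^k$ is free over $\CC\{t\}$ of rank $N_k:=m\binom{k+r-1}{r}$.

Let $V:=\CC\{t^{1/m!}\}$, with the valuation $v$ normalized by $v(t)=1$.
The Puiseux expansions of the branches of $C$ give $m$ distinct zeros $\xi_1,\ldots,\xi_m$ of $I$. They lie in $(tV)^r$ by (c), and $\sum_lv(\Delta(\xi_l))=m'$.
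The substitutions $w=\xi_l+tu$, with $u=(u_1,\ldots,u_r)$, define a map of free $V$-modules of rank $N_k$,
$$
\Phi_k\colon (R/I^k)\otimes_{\CC\{t\}}V\longrightarrow\bigoplus_{l=1}^mV[u]/(u)^k .
$$
We estimate $v(\det\Phi_k)$ in two ways.

The map $\Phi_k$ respects the filtrations by the powers of $I$ and of $(u)$.
Its $i$-th graded piece is a direct sum of $\binom{i+r-1}{r-1}$ copies of $\Phi_1$, followed by the $i$-th symmetric powers of the matrices $t\,(\partial h/\partial w)(\xi_l)$.
As the $\xi_l$ are distinct, $\det\Phi_1\ne0$. Therefore
\begin{align*}
v(\det\Phi_k)&=\sum_{i=0}^{k-1}\binom{i+r-1}{r-1}\left(v(\det\Phi_1)+\frac ir(m'+rm)\right)\\
&=\frac{m'+rm}{(r+1)!}k^{r+1}+O(k^r).
\end{align*}

On the other hand, by Nakayama's lemma, $R/I^k$ has a basis consisting of $N_k$ distinct monomials $w^\alpha$. Each $\Phi_k(w^\alpha)$ is divisible by $t^{|\alpha|}$.
There are only $\binom{i+r-1}{r}$ monomials of degree less than $i$. Hence
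$$
v(\det\Phi_k)\ge\sum_\alpha|\alpha|\ge\sum_{i\ge1}\max\left\{0,\,N_k-\binom{i+r-1}{r}\right\}=\frac{r\,m^{1+1/r}}{(r+1)!}k^{r+1}+O(k^r).
$$
The lemma follows by comparing the leading coefficients.
\end{proof}

\section{An inequality for the Jacobian cycle}

Let $F_k$ be the total transforms on $Y$ of the exceptional curves of the blow-ups composing $\rho$. They are orthonormal, and orthogonal to the pull-backs of cycles on $\widetilde X$.
Write
$$
H=\rho^*\overline H+\sum_k\nu_kF_k,\qquad Z=\rho^*\overline Z+\sum_k\lambda_kF_k,\qquad K_Y=\rho^*K+\sum_kF_k.
$$
By \eqref{HA}, $\nu_k=\sum_jF_k\cdot C_j$ is a non-negative integer.
Put $\Lambda:=\sum_{\nu_k=0}\lambda_k^2$ and
\begin{equation}\label{Xidef}
\Xi:=\|Z-H\|^2-\|K\|^2+\ctop(E)+m'-2m.
\end{equation}
Since $\|Z-H\|^2=\|Z\|^2-2m'+m$, Laufer's formula \eqref{laufer} becomes
\begin{equation}\label{pgeq}
12p_g=\mu+1+\|Z\|^2-m'-m-\Xi.
\end{equation}
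An upper bound for $p_g$ thus amounts to a lower bound for $\Xi$. The aim of this section is the following one.

\begin{thm}\label{keythm}
Let $x\ge4$ and $\varepsilon>0$ be real numbers with $\varepsilon\,(2(x-1)^2-3)\ge3$. Then
$$
\Xi+\varepsilon\|Z-xH\|^2\ \ge\ \varepsilon\sum_{j\in S}(x_j-x)^2+\frac{m-b}{2}+\Lambda+s-1.
$$
\end{thm}

We introduce two cycles on $\widetilde X$ and two integers:
$$
G:=\overline H-E,\qquad B:=\overline Z+K-\overline H,\qquad \gamma:=\langle\overline H,G\rangle,\qquad \beta:=\langle\overline H,E\rangle-b.
$$
We have $G\ge0$. By \eqref{HA}, $\gamma\ge0$ and $\beta\ge0$. It follows from the definitions that
\begin{gather}
m-b=\gamma+\beta+\sum_k\nu_k^2,\label{mbeq}\\
\|Z-H\|^2-\|K\|^2=2K\cdot B+\|B\|^2+\sum_k(\lambda_k-\nu_k)^2.\label{thetaeq}
\end{gather}
Note that $K$ has non-negative degree on each component of $E$, since $\pi$ is minimal.

\begin{lem}\label{Blem}
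The following hold.

\smallskip\noindent
$(1)$ $B\ge G$.

\smallskip\noindent
$(2)$ If $j\in S$, then $F_k\cdot C_j=0$ for all $k$, and $\rho^*B\cdot C_j=0$.

\smallskip\noindent
$(3)$ $\ctop(E)+m'-2m\ge\beta-\gamma-\sum_k\nu_k+s-1$.
\end{lem}

\begin{proof}
Let $\eta$ be the residue of $dz_1\wedge\cdots\wedge dz_n/(h_1\cdots h_r)$. It generates $\omega_X$, and its divisor on $Y$ is $K_Y$.
Up to sign, the quotients $(dz_i\wedge dz_l)/\eta$ are the maximal minors of the Jacobian matrix.
Hence the coefficient of a component of $E_Y$ in $Z+K_Y$ is the least order of the forms $dz_i\wedge dz_l$ along it.
If the component has coefficient $a$ in $H$, this order is at least $2a-1$. Thus
$$
Z+K_Y\ge2H-E_Y,
$$
and pushing forward to $\widetilde X$ gives (1).

By (b) and (c), there are local coordinates $(t,u)$ at $y_j$ with $z_2=t^a$ and $z_1=t^au$. So the order is exactly $2a-1$ along the component through $y_j$, that is,
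\begin{equation}\label{mathereq}
(Z+K_Y)\cdot C_j=2H\cdot C_j-1.
\end{equation}
Since $\rho^*\overline H\cdot C_j\ge1$ and $\nu_k\ge F_k\cdot C_j\ge 0$, we have $H\cdot C_j\ge1+\sum_k(F_k\cdot C_j)^2$.
For $j\in S$, this forces $F_k\cdot C_j=0$ for all $k$. Then $\rho^*B\cdot C_j=(Z+K_Y-H)\cdot C_j=0$ by \eqref{mathereq}. This proves (2).

Summing \eqref{mathereq} over $j$ and using \eqref{HA}, we get
$$
m'-2m=K\cdot\overline H-\sum_k\nu_k-b.
$$
Since $b_1(E)\le2h^1(\cO_E)$, we also have
$$
\ctop(E)\ge2\chi(\cO_E)+s-1=\|E\|^2-K\cdot E+s-1.
$$
Finally, $\|E\|^2=\|G\|^2-\gamma+\langle\overline H,E\rangle$. Together these give
$$
\ctop(E)+m'-2m\ge K\cdot G+\|G\|^2+\beta-\gamma-\sum_k\nu_k+s-1,
$$
and (3) follows from $K\cdot G\ge0$.
\end{proof}

\begin{lem}\label{branchlem}
Every cycle $W$ on $Y$ satisfies $\|W\|^2\ge\sum_{j\in S}(W\cdot C_j)^2$.
\end{lem}

\begin{proof}
Write $H=\sum_ia_iE_i$ and $W=\sum_ia_iw_iE_i$, where the $E_i$ are the components of $E_Y$. Then
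$$
\|W\|^2=\sum_ia_i\langle H,E_i\rangle w_i^2+\sum_{i<l}a_ia_l(E_i\cdot E_l)(w_i-w_l)^2.
$$
The second sum is non-negative. By \eqref{HA} and (b), the first equals $\sum_j(W\cdot C_j)^2/(H\cdot C_j)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{keythm}]
Put $y:=x-1\ge3$ and $\theta:=3/(4y)\le1/4$.
The hypothesis reads $\varepsilon y^2/(1+\varepsilon)\ge3/2$. In particular, $\theta^2/\varepsilon\le3/8$.

Put $W:=\overline Z-x\overline H=B-K-y\overline H$.
Applying Lemma~\ref{branchlem} to $\rho^*(W+(\theta/\varepsilon)B)$ and using Lemma~\ref{Blem}\,(2), we obtain
$$
\varepsilon\|W\|^2+2\theta\langle W,B\rangle+\frac{\theta^2}{\varepsilon}\|B\|^2\ge\varepsilon\sum_{j\in S}(x_j-x)^2 .
$$
By Lemma~\ref{Blem}\,(1) and \eqref{HA}, we have $\langle\overline H,B\rangle\ge\gamma$. Hence $\langle W,B\rangle\le K\cdot B+\|B\|^2-y\gamma$.
Since $K\cdot B\ge0$ and $2\theta+\theta^2/\varepsilon\le1$, it follows that
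\begin{equation}\label{est1}
\varepsilon\|W\|^2+2K\cdot B+\|B\|^2\ge\varepsilon\sum_{j\in S}(x_j-x)^2+\frac32\gamma .
\end{equation}

For each $k$, minimizing over $\lambda_k$ gives
\begin{equation}\label{est2}
(\lambda_k-\nu_k)^2+\varepsilon(\lambda_k-x\nu_k)^2\ge\frac{\varepsilon y^2}{1+\varepsilon}\nu_k^2\ge\nu_k+\frac12\nu_k^2 .
\end{equation}
When $\nu_k=0$, the left hand side is also at least $\lambda_k^2$.

We have $\|Z-xH\|^2=\|W\|^2+\sum_k(\lambda_k-x\nu_k)^2$.
Combining \eqref{Xidef}, \eqref{thetaeq}, Lemma~\ref{Blem}\,(3), \eqref{est1} and \eqref{est2}, we get
$$
\Xi+\varepsilon\|Z-xH\|^2\ge\varepsilon\sum_{j\in S}(x_j-x)^2+\frac12\gamma+\beta+\frac12\sum_k\nu_k^2+\Lambda+s-1.
$$
The theorem now follows from \eqref{mbeq}.
\end{proof}

The next lemma will settle the cases of equality.

\begin{lem}\label{rigidlem}
Suppose that $m=b$, $s=1$ and $\Lambda=U=0$. Then $(X,o)$ is ordinary of some degree $d$, and $x_j=r(d-1)$ for all $j$.
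\end{lem}

\begin{proof}
By \eqref{mbeq}, $\gamma$ and all the $\nu_k$ vanish. Hence all the $\lambda_k$ vanish too.
As $E$ is irreducible, it follows that $H=\rho^*E$ and that $Z$ is a multiple of $H$.
Since $U=0$, we get $D_i=(d-1)H$ for all $i$, where $d:=D_1\cdot C_1+1\ge2$ is an integer.

Let $\Gamma$ be the normalization of the strict transform of $E$ in $Y$.
The morphism $(z_1:\cdots:z_n)\colon Y\to\PP^{n-1}$ contracts the $\rho$-exceptional curves. So the image $\Gamma_0$ of $\Gamma$ is the whole support of the projectivized tangent cone of $X$.

Let $g\neq0$ be a form of the least degree $d_0$ which vanishes on $\Gamma_0$.
Its partial derivatives define a map $dg\colon\cO_\Gamma^{\oplus n}\to\cO_\Gamma(d_0-1)$, which is non-zero by the minimality of $d_0$.
Near a general point of $\Gamma=\{t=0\}$, the map $Y\to\CC^n$ has the form $t\varphi(t,u)$ with $\varphi\neq0$. There $\cT$ is spanned by $\varphi+t\varphi_t$ and $\varphi_u$.
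Thus the fiber of $\cT$ at such a point is the plane over the tangent line of $\Gamma_0$, and it is annihilated by $dg$.
Consequently, $dg$ factors through $\cM|_\Gamma$. By \eqref{Mex}, this bundle is an iterated extension of copies of $\cO_\Gamma(d-1)$. It follows that $d_0\ge d$.

The initial form of each $h_i$ vanishes on $\Gamma_0$, so $h_i$ has order at least $d$. Let $g_i$ be its part of degree $d$.
By \cite[Corollary~12.4]{Ful},
$$
m=\dim\cO_{\CC^n,o}/(h_1,\ldots,h_r,z_1,z_2)\ge d^r,
$$
with equality only if $g_1,\ldots,g_r,z_1,z_2$ have no common zero in $\PP^{n-1}$.
Since $m'=r(d-1)m$, Lemma~\ref{curvelem} gives $m\le d^r$.
Hence the $g_i$ form a regular sequence, and so they define the tangent cone.

Finally, the inclusion $\cM\subset\cO_Y(-(d-1)H)^{\oplus r}$ is an equality, because the determinants agree.
This means that the Jacobian matrix of $(g_1,\ldots,g_r)$ has rank $r$ at every point of $\Gamma_0$.
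\end{proof}

\section{Bounds for the signature and the Milnor number}

We begin with the signature, for which Lemma~\ref{Blem}\,(1) suffices.

\begin{proof}[Proof of Theorem~\ref{signthm}]
Since $B\ge0$, the right hand side of \eqref{thetaeq} is non-negative. Hence $\Xi\ge\ctop(E)+m'-2m$.
By Lemma~\ref{mulem}, $\|Z\|^2\le\frac{2r}{r+1}(\mu+1+m'-m)$.
Substituting both into \eqref{pgeq} and using $m'-m=\mu'-1$, we obtain
$$
12p_g\le\frac{3r+1}{r+1}(\mu+1)-\frac{2}{r+1}(\mu'-1)-m-\ctop(E),
$$
which is \eqref{signeq}.
By \eqref{durfee}, $\sigma=4p_g-(\mu+1-\ctop(E))-s$, so the two forms of the theorem are equivalent.
For an ordinary singularity we may take $Y=\widetilde X$. Then $B=0$ and $U=0$ by the proof of Lemma~\ref{exalem}, and equality holds throughout.
\end{proof}

From now on, assume that $r\ge2$. For real numbers $\kappa$ and $\varepsilon$ related by
\begin{equation}\label{kappaeq}
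(r+1)\kappa=3r+1+2r\varepsilon,
\end{equation}
put
$$
q(x):=\varepsilon x^2-(\kappa-2)x+\kappa.
$$
The expressions \eqref{conex} for $M_n(d)$ and $12P_n(d)$ show that, for all real $d\ge 2$,
\begin{equation}\label{qeq}
\kappa M_n(d)-12P_n(d)=d^rq(r(d-1)).
\end{equation}

\begin{lem}\label{linlem}
Suppose that $\varepsilon>0$, $\kappa\le3$ and $q(x)\le0\le q'(x)$. Then
\begin{align*}
\kappa(\mu+1)-12p_g\ge{}&q(x)m+q'(x)(m'-xm)+\varepsilon\sum_{j\in S}(x_j-x)^2\\
&+\frac23U+\frac{m-b}{2}+\Lambda+s-1.
\end{align*}
\end{lem}

\begin{proof}
By \eqref{pgeq} and Lemma~\ref{mulem},
\begin{align*}
\kappa(\mu+1)-12p_g&=\varepsilon\|Z\|^2-(\kappa-2)m'+\kappa m+\frac{\kappa-1}{2}U+\Xi\\
&=q(x)m+q'(x)(m'-xm)+\frac{\kappa-1}{2}U+\Xi+\varepsilon\|Z-xH\|^2.
\end{align*}
We have $\kappa>7/3$ by \eqref{kappaeq}, so it remains to check the hypotheses of Theorem~\ref{keythm}.
The inequality $q'(x)\ge0$ gives $x>0$. Together with $q(x)\le0$, it gives
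$$
2\varepsilon x^2\ge(\kappa-2)x\ge\varepsilon x^2+\kappa .
$$
Hence $\varepsilon x^2\ge\kappa$, and then $x\ge2\kappa/(\kappa-2)\ge6$. Therefore
$$
\varepsilon\,(2(x-1)^2-3)=\varepsilon x^2\left(2-\frac4x-\frac1{x^2}\right)\ge\frac73\cdot\frac{47}{36}>3,
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
(1) Take $\kappa:=12/c_n<3$. A direct computation gives
$$
q(re)=
\begin{cases}
\frac1{134}(e-7)(7e-45)&(r=2),\\[2pt]
\frac3{46}(e-3)(4e-13)&(r=3),\\[2pt]
\frac23(e-2)^2&(r=4),\\[2pt]
\frac{10}{51}(e-2)(6e-7)&(r=5),\\[2pt]
\frac{r}{r^2-r+2}(e-1)\bigl((r^2-4r-1)e-3(r-1)\bigr)&(r\ge6).
\end{cases}
$$
In every case, $\varepsilon>0$. Moreover, $q(re)\ge0$ for all integers $e\ge1$, with equality exactly for $e=d_n-1$.
By \eqref{qeq} and Lemma~\ref{exalem}, an ordinary singularity satisfies $c_np_g=\mu+1$ if and only if its degree is $d_n$.

In view of Lemma~\ref{rigidlem}, it is now enough to prove two things: that
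\begin{equation}\label{goal}
\kappa(\mu+1)-12p_g\ge s-1,
\end{equation}
and that the left hand side can vanish only if $m=b$, $s=1$ and $\Lambda=U=0$.

Suppose first that $r\ge7$. Then $q(r)=0$, and $q'(r)$ is a positive multiple of $r^2-7r+2>0$.
Since $m'\ge rm$, both assertions follow from Lemma~\ref{linlem} with $x=r$.

Suppose next that $2\le r\le6$. Let $x$ be the point at which $q$ takes its minimum, and put $\omega:=-q(x)$. For $r=2,\ldots,6$, we have respectively
$$
\omega=\frac2{469},\quad\frac3{736},\quad0,\quad\frac{125}{612},\quad\frac3{44}.
$$
In particular, $0\le\omega<1/4$.
Put $U_j:=\sum_i(D_i\cdot C_j-x_j/r)^2$, so that $U\ge\sum_{j\in S}U_j$ by Lemma~\ref{branchlem}.
We have $q(x_j)=\varepsilon(x_j-x)^2-\omega$. Also $m-b\ge(m-\#S)/2$, since $H\cdot C_j\ge2$ for $j\notin S$.
Hence Lemma~\ref{linlem} yields
\begin{align*}
\kappa(\mu+1)-12p_g\ge{}&\sum_{j\in S}\left(q(x_j)+\frac23U_j\right)+\frac23\Bigl(U-\sum_{j\in S}U_j\Bigr)\\
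&+\left(\frac14-\omega\right)(m-\#S)+\Lambda+s-1.
\end{align*}
If $U_j=0$, then $x_j=re$ for an integer $e\ge1$, and so $q(x_j)\ge0$.
Otherwise the integers $D_1\cdot C_j,\ldots,D_r\cdot C_j$ are not all equal. Then $U_j\ge1/2$ and
$$
q(x_j)+\frac23U_j\ge\frac13-\omega>0.
$$
This proves \eqref{goal}. If its left hand side vanishes, then $m=\#S=b$, $s=1$, $\Lambda=0$ and $U=\sum_jU_j=0$.

(2) Put $e:=d-1$, $x:=re$ and
$$
\varepsilon:=\frac{(r-1)e-2}{r(r+2)e^2},
$$
and define $\kappa$ by \eqref{kappaeq}. Then
$$
q'(x)=2r\varepsilon\left(e-\frac1{r+1}\right)-\frac{r-1}{r+1}=\frac{r(r-1)e^2-2(3r+1)e+4}{(r+1)(r+2)e^2}
$$
and
$$
q(x)+d\,q'(x)=\varepsilon r(r+2)e^2-(r-1)e+2=0.
$$
By \eqref{range}, we have $q(x)\le0\le q'(x)$. The first expression for $q'(x)$ then shows that $\varepsilon>0$.
Since $\varepsilon\le1/r$, we also have $\kappa\le3$. So Lemma~\ref{linlem} applies.

By Lemma~\ref{curvelem} and the inequality of arithmetic and geometric means,
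$$
m'+rm\ge r\,m^{1+1/r}\ge(r+1)dm-d^{r+1}.
$$
Consequently,
$$
q(x)m+q'(x)(m'-xm)=q'(x)\bigl(m'+rm-(r+1)dm\bigr)\ge-d^{r+1}q'(x)=d^rq(x).
$$
From Lemma~\ref{linlem} and \eqref{qeq}, we conclude that
\begin{align*}
\kappa\bigl(\mu+1-M_n(d)\bigr)\ge{}&12\bigl(p_g-P_n(d)\bigr)+\varepsilon\sum_{j\in S}(x_j-x)^2\\
&+\frac23U+\frac{m-b}{2}+\Lambda+s-1.
\end{align*}
If $p_g\ge P_n(d)$, the stated inequality follows.
If moreover $\mu+1=M_n(d)$, then $m=b$, $s=1$, $\Lambda=U=0$ and $x_j=r(d-1)$ for all $j$. By Lemma~\ref{rigidlem}, $(X,o)$ is ordinary of degree $d$.
The converse is Lemma~\ref{exalem}.
\end{proof}

\begin{rem}
Theorem~\ref{mainthm}\,(1) also bounds $p_g$ by $\mu$ itself.
We have $m\ge2^r$, $m'\ge rm$ and $\|Z\|^2\ge m'^2/m$, so Lemma~\ref{mulem} gives $\mu+1\ge M_n(2)$. Hence
$$
\mu\ge c_n\left(1-\frac1{M_n(2)}\right)p_g.
$$
The coefficient exceeds $4$ for every $n\ge4$. For $n\ge8$ it is the best possible, since the ordinary singularities of degree $2$ give equality.
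\end{rem}

\begin{rem}
For $4\le n\le8$, we do not know whether condition \eqref{range} can be dropped from Theorem~\ref{mainthm}\,(2).
The question concerns only a bounded range of $p_g$, in which (1) still applies.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BoPi}
E.~Bombieri and J.~Pila, The number of integral points on arcs and ovals, Duke Math.\ J.\ \textbf{59} (1989), 337--357.

\bibitem{FEI}
T.~de Fernex, L.~Ein and S.~Ishii, Divisorial valuations via arcs, Publ.\ Res.\ Inst.\ Math.\ Sci.\ \textbf{44} (2008), 425--448.

\bibitem{Dur}
A.~H.~Durfee, The signature of smoothings of complex surface singularities, Math.\ Ann.\ \textbf{232} (1978), 85--98.

\bibitem{Eno}
M.~Enokizono, Durfee-type inequality for complete intersection surface singularities, Duke Math.\ J.\ \textbf{170} (2021), 1--21; arXiv:1805.04999.

\bibitem{Ful}
W.~Fulton, \emph{Intersection Theory}, 2nd ed., Springer, 1998.

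\bibitem{Gre}
G.-M.~Greuel, Der Gau\ss-Manin-Zusammenhang isolierter Singularit\"aten von vollst\"andigen Durchschnitten, Math.\ Ann.\ \textbf{214} (1975), 235--266.

\bibitem{KeNe}
D.~Kerner and A.~N\'emethi, The `corrected Durfee's inequality' for homogeneous complete intersections, Math.\ Z.\ \textbf{274} (2013), 1385--1400; arXiv:1111.1411.

\bibitem{KoNe}
J.~Koll\'ar and A.~N\'emethi, Durfee's conjecture on the signature of smoothings of surface singularities (with an appendix by T.~de Fernex), Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ (4) \textbf{50} (2017), 787--798.

\bibitem{La}
H.~B.~Laufer, On $\mu$ for surface singularities, Proc.\ Sympos.\ Pure Math.\ \textbf{30}, Part 1, Amer.\ Math.\ Soc., 1977, 45--49.

\bibitem{Le}
L\^e D\~ung Tr\'ang, Calculation of Milnor number of isolated singularity of complete intersection, Funct.\ Anal.\ Appl.\ \textbf{8} (1974), 127--131.

\bibitem{LYZ}
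Z.~Liu, S.~S.-T.~Yau and M.~Zhang, The generalized Yau geometric conjecture in higher dimensions, arXiv:2612.21717.

\bibitem{Wah}
J.~Wahl, Second Chern class and Riemann--Roch for vector bundles on resolutions of surface singularities, Math.\ Ann.\ \textbf{295} (1993), 81--110.

\end{thebibliography}

\end{document}
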